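\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Max-Sum Diversification via Maximum-Weight Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{max-sum diversification} one is given $n$ points and a matroid of rank $k$ on them, and looks for an independent set whose pairwise distances have the largest sum. Cevallos, Eisenbrand and Zenklusen proved that, for distances of negative type, local search finds a $(1-\frac{5}{k})$-approximation in $O(nk^2\log k)$ time.

We give a short proof of this theorem from the definitions. Its idea is that the current solution is always a maximum-weight basis for linear weights that are read off from the squared distances to its centroid. No exchange bijection with an optimal solution is used, and so there is no bijection whose cost has to be bounded. The proof also yields the exact worst-case ratio $(\frac{k-1}{k+1})^2$ of a local optimum and a variant with running time $O(nk\log^2 k)$. The same idea shortens the analysis for matroid intersection.
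\end{abstract}

\section{Introduction}

A short list of search results, products or news items is of little use if its entries all resemble each other. A standard way to avoid this is to measure dissimilarity by a distance and to select items that are far apart in total.

Formally, let $X$ be a set of $n$ elements, and let $d:X\times X\to\mathbb{R}_{\geq 0}$ be symmetric with $d(x,x)=0$ for all $x$. The triangle inequality is not assumed. The \emph{dispersion} of $A\subseteq X$ is
\[
 d(A)=\sum_{\{a,a'\}\subseteq A}d(a,a')\enspace.
\]
\emph{Max-sum diversification} (MSD) under a matroid constraint asks for an independent set of largest dispersion in a matroid on $X$, which is accessed through an independence oracle.\footnote{A matroid is a nonempty family of \emph{independent} subsets of $X$ that is closed under taking subsets and satisfies the \emph{augmentation axiom}: if $I,J$ are independent and $|I|<|J|$, then $I\cup\{x\}$ is independent for some $x\in J\setminus I$. The maximal independent sets are the \emph{bases}, and their common size is the \emph{rank}.} We consider distances of \emph{negative type}, meaning that the matrix $D=(d(x,y))_{x,y\in X}$ satisfies
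\[
 z^TDz\leq 0\qquad\text{for all }z\in\mathbb{R}^X\text{ with }\sum_{x\in X}z_x=0\enspace.
\]
Euclidean, squared Euclidean and Manhattan distances are examples.

For general metrics, Borodin, Lee and Ye~\cite{BLY} and Abbassi, Mirrokni and Thakur~\cite{AMT} showed that local search achieves the factor $\frac12$ under a matroid constraint. For negative type distances, Cevallos, Eisenbrand and Zenklusen first obtained the factor $1-O(\frac{\log k}{k})$ by rounding a convex relaxation~\cite{CEZ16}, where $k$ is the rank. They then showed that local search is both faster and more accurate, reaching $1-\frac5k$~\cite{CEZ17}; see also the journal version~\cite{CEZ19} and the thesis~\cite{Cev}.\footnote{All comparisons and statement numbers refer to the arXiv version of~\cite{CEZ17}. We have not compared our argument with the full texts of~\cite{CEZ19,Cev}.}

The analysis in~\cite[Lemmas~5--8]{CEZ17} has four parts. It bounds from below the total distance between two sets. It invokes Brualdi's theorem~\cite{Bru} to match the current basis to an optimal one by feasible exchanges. It bounds the length of this matching by a second use of the first inequality. Finally, it combines both bounds to estimate the average gain along the matching. For a linear objective much less is needed, since the argument behind the greedy algorithm shows that every local optimum is a global one. This suggests the following question.
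\begin{quote}
Does the guarantee for the dispersion follow directly from the linear case?
\end{quote}

\subsection*{Our results}

We show that it does, and obtain a simpler proof of the main theorem of~\cite{CEZ17}. As in that paper, a distance evaluation and an oracle call each cost one unit of time.

\begin{theorem}[{\cite[Theorem~1]{CEZ17}}]\label{thm:main}
For negative type distances and a matroid of rank $k$, a $(1-\frac5k)$-approximate solution to MSD can be computed in $O(nk^2\log k)$ time.
\end{theorem}

We write the distances as squared Euclidean distances and put the origin at the centroid of the current basis $A$. The weights $w(x)=k\|x\|^2$ then overestimate the dispersion of every basis and are exact on $A$. A single exchange hardly moves the centroid, so its gain is almost the change in weight. Hence, after raising the weights on $A$ and lowering them elsewhere, $A$ becomes a basis of maximum weight. Comparing its weight with that of an optimal solution gives the required progress bound in one line.

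The proof of Theorem~\ref{thm:main} relies on no outside result beyond basic linear algebra. It also shows that local optima have ratio at least $(\frac{k-1}{k+1})^2$. This is slightly better than the ratio $\frac{k-2}{k+2}$ implied by~\cite[Lemma~8]{CEZ17}, and it is tight for every $k\geq2$. Choosing exchanges by the linear weights reduces the running time to $O(nk\log^2k)$.

The reduction to linear weights also applies to the second theorem of~\cite{CEZ17}. Here we do rely on a known result, namely the guarantee of local search for weighted matroid intersection.

\begin{theorem}[{\cite[Theorem~2]{CEZ17}}]\label{thm:int}
For negative type distances, MSD over the common independent sets of two matroids has a polynomial-time approximation scheme (PTAS).
\end{theorem}

\subsection*{Further related results and sources of ideas}

Algorithm~\ref{alg:mat}, the passage from a one-step bound to geometric convergence, and the count of the running time are as in~\cite{CEZ17}. Our contribution is the proof of the one-step bound, Lemma~\ref{lem:step}. Its two ingredients are classical, and we include their short proofs. The first is Schoenberg's embedding~\cite{Sch38} together with the usual formula for the variance of a point set. Both were used in~\cite{CEZ16} to prove concavity of the relaxation. The second is the optimality criterion for weighted bases (see~\cite{Schr}), which we prove by the sorting argument known from the greedy algorithm~\cite{Gale,Edm}.

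Our faster variant follows Buchbinder and Feldman~\cite{BF}, who speed up local search for submodular functions by selecting exchanges through linear weights and the binary search of~\cite{CLSSW,Ngu}. For general metrics, Zadicario and Milo~\cite{ZM} recently accelerated local search for MSD by sampling. The paper~\cite{CEZ17} also treats the sum of the dispersion and a submodular function, an extension that we do not revisit.

\subsection*{Organization of the paper}

Section~\ref{sec:mat} contains the whole proof of Theorem~\ref{thm:main}. The remaining sections are supplements: Section~\ref{sec:int} proves Theorem~\ref{thm:int}, and Section~\ref{sec:more} gives the tight example and the faster variant.

\section{Local search under a matroid constraint}\label{sec:mat}

Fix a matroid of rank $k\geq2$; for smaller rank, all independent sets have dispersion zero. As distances are nonnegative, some optimal solution $\OPT$ is a basis. A \emph{neighbor} of a basis $A$ is a basis of the form $A-a+b=(A\setminus\{a\})\cup\{b\}$ with $a\in A$ and $b\notin A$. For weights $u:X\to\mathbb{R}$ we write $u(S)=\sum_{x\in S}u(x)$. We also set
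\[
 d(x,A)=\sum_{a\in A}d(x,a)\qquad\text{and}\qquad\rho=\frac{k-1}{k+1}\enspace.
\]

\begin{algorithm}[H]
\For{$i=1,\dots,\ell$}{
Replace $A$ by a set of largest dispersion among $A$ and its neighbors.
}
\textbf{return} $A$.
\caption{$\ell$ steps of local search from an arbitrary basis $A$.}
\label{alg:mat}
\end{algorithm}

\medskip

We begin with the two classical facts. The first one is the only place where negative type is used.

\begin{lemma}[Schoenberg]\label{lem:embed}
There are vectors $v_x\in\mathbb{R}^n$, $x\in X$, with $d(x,y)=\|v_x-v_y\|^2$ for all $x,y\in X$. Any such vectors satisfy
\begin{equation}\label{eq:var}
 d(S)=|S|\sum_{x\in S}\|v_x\|^2-\Big\|\sum_{x\in S}v_x\Big\|^2
 \qquad\text{for all }S\subseteq X\enspace.
\end{equation}
\end{lemma}
\begin{proof}
Let $e_x$ be the standard unit vectors of $\mathbb{R}^X$, and fix $r\in X$. Every linear combination of the vectors $e_x-e_r$ has coordinate sum zero, so the matrix with entries $-\frac12(e_x-e_r)^TD(e_y-e_r)$ is positive semidefinite. It is therefore the Gram matrix of some vectors $v_x$, and
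$\|v_x-v_y\|^2=-\frac12(e_x-e_y)^TD(e_x-e_y)=d(x,y)$.
Expanding $d(S)=\frac12\sum_{x,y\in S}\|v_x-v_y\|^2$ gives~\eqref{eq:var}.
\end{proof}

The second one is all that the analysis needs to know about exchanges in a matroid.

\begin{lemma}[Optimality criterion]\label{lem:linear}
Let $u:X\to\mathbb{R}$. If no neighbor of a basis $A$ has larger weight than $A$, then $u(B)\leq u(A)$ for every basis $B$.
\end{lemma}
\begin{proof}
List $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_k\}$ by nonincreasing weight, and suppose that $u(b_i)>u(a_i)$ for some $i$. Augment $\{a_1,\dots,a_{i-1}\}$ by an element $b$ of $\{b_1,\dots,b_i\}$. This element is heavier than each of $a_i,\dots,a_k$, and in particular $b\notin A$. Augmenting further from $A$ yields a basis $A-a_j+b$ with $j\geq i$. This is a heavier neighbor, a contradiction.
\end{proof}

We now come to the main step, which applies this criterion to the current basis, whether or not that basis is locally optimal for the dispersion.

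\begin{lemma}\label{lem:step}
If an iteration of Algorithm~\ref{alg:mat} starts at $A$ and increases the dispersion by $\delta\geq0$, then
\[
 k\delta\geq\rho^2\,d(\OPT)-d(A)\enspace.
\]
\end{lemma}
\begin{proof}
Translate the vectors of Lemma~\ref{lem:embed} so that $\sum_{a\in A}v_a=0$, and let $w(x)=k\|v_x\|^2$. By~\eqref{eq:var} we have $d(A)=w(A)$ and $d(\OPT)\leq w(\OPT)$, and every neighbor $A-a+b$ satisfies
\begin{equation}\label{eq:swap}
 \delta\;\geq\; d(A-a+b)-d(A)\;=\;w(b)-w(a)-\|v_b-v_a\|^2\;\geq\;\rho\,w(b)-\frac{w(a)}{\rho}\enspace.
\end{equation}
The last step is the inequality $\|v_b-v_a\|^2\leq(1+\rho)\|v_b\|^2+(1+\frac1\rho)\|v_a\|^2$, a rearrangement of $\|v_a+\rho v_b\|^2\geq0$, together with $1+\rho=k(1-\rho)$ and $1+\frac1\rho=k(\frac1\rho-1)$.

Inequality~\eqref{eq:swap} says that $A$ has no heavier neighbor for the weights
\[
 u(x)=\begin{cases}
  w(x)/\rho+\delta&\text{if }x\in A,\\
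  \rho\,w(x)&\text{if }x\notin A.
 \end{cases}
\]
Since $u\geq\rho w$ everywhere, Lemma~\ref{lem:linear} gives
\[
 \rho\,d(\OPT)\;\leq\;u(\OPT)\;\leq\;u(A)\;=\;d(A)/\rho+k\delta\enspace.
\]
Multiply by $\rho$ and use $\rho\delta\leq\delta$.
\end{proof}

It remains to iterate this bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_i$ be the basis after $i$ iterations, and let $g_i=\rho^2d(\OPT)-d(A_i)$. Lemma~\ref{lem:step} states that $g_{i+1}\leq(1-\frac1k)g_i$. As $g_0\leq\rho^2d(\OPT)$, we get
\begin{equation}\label{eq:conv}
 d(A_\ell)\geq\Big(1-\Big(1-\frac1k\Big)^{\ell}\Big)\rho^2\,d(\OPT)\enspace.
\end{equation}
Now $\rho^2=1-\frac{4k}{(k+1)^2}\geq1-\frac4k$, so for $\ell=\lceil k\ln k\rceil$ the factor in~\eqref{eq:conv} is at least $(1-\frac1k)(1-\frac4k)\geq1-\frac5k$.

A starting basis is found greedily with $n$ oracle calls. In each iteration we compute $d(x,A)$ for all $x\in X$ in $O(nk)$ time. Each of the at most $nk$ pairs $(a,b)$ then needs one oracle call, and constant time to evaluate its gain $d(b,A)-d(a,A)-d(a,b)$. The total time is $O(nk\ell)=O(nk^2\log k)$.
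\end{proof}

\section{Extension to matroid intersection}\label{sec:int}

Let $\mathcal{F}$ be the family of common independent sets of two matroids on $X$, and let $\OPT\in\mathcal{F}$ have maximum dispersion. Let $k$ be the largest size of a set in $\mathcal{F}$. It is standard that $k$ can be computed in polynomial time and that every maximal set in $\mathcal{F}$ has at least $k/2$ elements~\cite{Schr}. Fix an integer $p\geq4$ and put $\epsilon=1/p$. In this section, distinct sets $A,A'\in\mathcal{F}$ are \emph{neighbors} if $|A\triangle A'|\leq2p$. We use the algorithm of~\cite{CEZ17} with small changes to the neighborhood, the starting set and the stopping rule.

\medskip

\begin{algorithm}[H]
Among the pairs in $\mathcal{F}$, take one of largest distance and extend it to a maximal set $A\in\mathcal{F}$.\\
\While{$A$ has a neighbor $A'$ with $d(A')>(1+\frac{2\epsilon}{k})\,d(A)$}{
Replace $A$ by a maximal set in $\mathcal{F}$ that contains $A'$.
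}
\textbf{return} $A$.
\caption{Local search for two matroids.}
\label{alg:int}
\end{algorithm}

\medskip

Lemma~\ref{lem:linear} is replaced by the following approximate version, which goes back to Lee, Sviridenko and Vondr\'ak~\cite{LSV}.\footnote{With these constants it follows from the exchange lemma of Chekuri, Vondr\'ak and Zenklusen~\cite[Lemma~3.3]{CVZ}. For $A,B\in\mathcal{F}$ of equal size, that lemma provides sets $P_i$ with $|P_i|<2p$ and $A\triangle P_i\in\mathcal{F}$, and numbers $\lambda_i>0$, such that $\sum_i\lambda_i\chi^{P_i}=\frac{p}{p-1}\chi^{A\setminus B}+\chi^{B\setminus A}$, where $\chi$ denotes characteristic vectors. Thus $0\geq\sum_i\lambda_i(u(A\triangle P_i)-u(A))=u(B\setminus A)-\frac{p}{p-1}u(A\setminus B)$. For unequal sizes one first pads the smaller set, as in~\cite{CEZ17}, with new elements that are free in both matroids; they get weight zero.}

\begin{lemma}[\cite{LSV,CVZ}]\label{lem:linearInt}
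Let $u:X\to\mathbb{R}_{\geq0}$. If no neighbor of $A\in\mathcal{F}$ has larger weight than $A$, then $(1-\epsilon)\,u(B)\leq u(A)$ for every $B\in\mathcal{F}$.
\end{lemma}

Feasible sets may now differ in size. To account for this, we add a constant to the weights $w$ of the previous section.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
If $k<8p^2$, we enumerate $\mathcal{F}$. So let $k\geq8p^2$, and assume $d(\OPT)>0$. Algorithm~\ref{alg:int} starts with dispersion at least $d(\OPT)/k^2$. It therefore stops after $O(pk\log k)$ iterations, each of which takes time $n^{O(p)}$.

Let $A$ be its output, $m=|A|\geq k/2$, and $\delta=2\epsilon\,d(A)/k$. Translate the vectors of Lemma~\ref{lem:embed} so that $\sum_{a\in A}v_a=0$. Expanding the squares and using~\eqref{eq:var} gives
\begin{equation}\label{eq:h}
 h(x):=d(x,A)=m\|v_x\|^2+\frac{d(A)}{m}\enspace.
\end{equation}
We have $h(A)=2d(A)$. With $t=|\OPT|/m$, equations~\eqref{eq:var} and~\eqref{eq:h} also give the following bound, which appears in~\cite{CEZ17}:
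\[
 h(\OPT)\geq d(\OPT)/t+t\,d(A)\geq2\sqrt{d(A)\,d(\OPT)}\enspace.
\]

Let $A'$ be a neighbor of $A$, and put $S=A\setminus A'$ and $T=A'\setminus A$. By~\eqref{eq:h}, all $a,b\in X$ satisfy $d(a,b)\leq2\|v_a\|^2+2\|v_b\|^2\leq\frac4k(h(a)+h(b))$. Since $|S|,|T|\leq2p$ and $8p/k\leq\epsilon$, the stopping rule implies
\begin{align*}
 \delta\geq d(A')-d(A)&=h(T)-h(S)+d(S)+d(T)-\sum_{a\in S,\,b\in T}d(a,b)\\
 &\geq(1-\epsilon)\,h(T)-(1+\epsilon)\,h(S)\enspace.
\end{align*}
Moreover $S\neq\emptyset$, because $A$ is maximal. Hence $A$ has no heavier neighbor for the weights $u$ that equal $(1+\epsilon)h+\delta$ on $A$ and $(1-\epsilon)h$ elsewhere. Lemma~\ref{lem:linearInt} gives
\[
 2(1-\epsilon)^2\sqrt{d(A)\,d(\OPT)}\;\leq\;(1-\epsilon)\,u(\OPT)\;\leq\;u(A)\;\leq\;2(1+2\epsilon)\,d(A)\enspace.
\]
As $d(A)>0$, we conclude that $d(A)\geq(1-\epsilon)^4(1+2\epsilon)^{-2}\,d(\OPT)\geq(1-8\epsilon)\,d(\OPT)$.
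\end{proof}

\section{Tightness and a faster variant}\label{sec:more}

We return to a single matroid and to the notation of Section~\ref{sec:mat}. Lemma~\ref{lem:step} with $\delta=0$ shows that every local optimum has dispersion at least $\rho^2d(\OPT)$. The last step of~\eqref{eq:swap} is an equality when $v_b=-v_a/\rho$, and this leads to a matching example.

\begin{theorem}
For every $k\geq2$ there is an instance of rank $k$, with squared Euclidean distances in the plane, that has a local optimum $A$ with $d(A)=\rho^2d(\OPT)>0$.
\end{theorem}
\begin{proof}
Let $a_1,\dots,a_k$ be equally spaced points on the unit circle, and let $b_i=-a_i/\rho$. Call a set independent if it contains at most one point of each pair $\{a_i,b_i\}$. The basis $A=\{a_1,\dots,a_k\}$ has centroid $0$. By~\eqref{eq:var}, exchanging $a_i$ for $b_i$ changes its dispersion by
\[
 \frac{k}{\rho^2}-k-\Big(1+\frac1\rho\Big)^2=\Big(1+\frac1\rho\Big)\Big(\frac{k-1}{\rho}-(k+1)\Big)=0\enspace.
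\]
So $A$ is a local optimum. The basis $\{b_1,\dots,b_k\}$ has dispersion $d(A)/\rho^2$, and it is optimal by Lemma~\ref{lem:step}.
\end{proof}

The analysis sees an exchange only through the right-hand side of~\eqref{eq:swap}. That expression is linear, and it is cheaper to maximize than the true gain.

\begin{theorem}
The guarantee of Theorem~\ref{thm:main} can be achieved deterministically in $O(nk\log^2k)$ time, in the same cost model.
\end{theorem}
\begin{proof}
In each iteration, find a neighbor $A-a+b$ that maximizes $\rho\,w(b)-w(a)/\rho$. If there is one with a positive value, call that value $\delta$ and move to the neighbor. Otherwise put $\delta=0$ and keep $A$. By the equality and the last inequality in~\eqref{eq:swap}, the dispersion grows by at least $\delta$. With this $\delta$, the basis $A$ still has no heavier neighbor for the weights $u$ in the proof of Lemma~\ref{lem:step}. Hence $k\delta\geq\rho^2d(\OPT)-d(A)$, so~\eqref{eq:conv} holds and $\lceil k\ln k\rceil$ iterations suffice.

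We implement an iteration in $O(n\log k)$ time. Elements $x$ for which $\{x\}$ is dependent are discarded at the start. The values $d(x,A)$ are computed once in $O(nk)$ time and updated in $O(n)$ time after each exchange. They determine $d(A)=\frac12\sum_{a\in A}d(a,A)$ and, as in~\eqref{eq:h}, the weights $w(x)=d(x,A)-d(A)/k$. Sort $A=\{a_1,\dots,a_k\}$ by nonincreasing $w$. For each $b\notin A$, use binary search with $O(\log k)$ oracle calls to find the least $i\geq1$ for which $\{a_1,\dots,a_i,b\}$ is dependent. Then $A-a_j+b$ is dependent for $j>i$. On the other hand, augmenting $\{a_1,\dots,a_{i-1},b\}$ from $A$ must produce the basis $A-a_i+b$. Thus $a_i$ is a lightest element that can be exchanged for $b$, and it remains to take the best of these at most $n$ pairs.
\end{proof}

\end{document}
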